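# Covering the line by translates of a compact nullset: a short proof without slaloms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elekes and Steprāns proved that $\operatorname{cof}(\mathcal N)$ translates of the Erdős–Kakutani compact nullset cover the real line. Their proof rests on Bartoszyński's slalom characterization of $\operatorname{cof}(\mathcal N)$ and on a theorem of Gruenhage and Levy. We give a short proof directly from the definition of $\operatorname{cof}(\mathcal N)$, using the first Borel–Cantelli lemma and the Baire category theorem. We also give a brief proof of their companion theorem that every perfect set meets some translate in an uncountable set.

## 1. Introduction

The Erdős–Kakutani set [EK] is the compact nullset
$$
C=\Big\{\sum_{n\ge2}\frac{d_n}{n!}\ :\ d_n\in\{0,1,\dots,n-2\}\text{ for all } n\Big\}.
$$
A family of nullsets is *cofinal* if every nullset is contained in one of its members. The least size of a cofinal family of Lebesgue nullsets is the infinite cardinal $\operatorname{cof}(\mathcal N)$.

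**Theorem** (Elekes–Steprāns [ES, Theorems 2.1 and 1.2]).

**(a)** *The real line can be covered by $\operatorname{cof}(\mathcal N)$ translates of $C$.*

**(b)** *Every nonempty perfect set $P\subset\mathbb R$ meets some translate of $C$ in an uncountable set.*

It is consistent with ZFC that $\operatorname{cof}(\mathcal N)<2^\omega$; this holds, for example, in the Sacks model [BJ]. So, exactly as in [ES], part (a) shows that consistently fewer than $2^\omega$ translates of a compact nullset cover $\mathbb R$. This answered a question of Gruenhage. Part (b) answered a question of Darji and Keleti [DK], who had ruled out such a covering for compact sets of packing dimension less than 1.

### Previous work

A *slalom of width $f$* is a product $\prod_n S_n$ with $|S_n|\le f(n)$. The proof of (a) in [ES] has three stages, of which the first two are quoted from the literature.

1. By Bartoszyński's theorem [BJ, Theorem 2.3.9], $\omega^\omega$ is covered, up to finite changes, by $\operatorname{cof}(\mathcal N)$ slaloms whose widths satisfy $\sum f(n)/n^2<\infty$.
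2. By a theorem of Gruenhage and Levy [GL, Theorem 2.10], the width can be replaced by any function tending to infinity, in particular by one that is eventually below $(n-1)/2$.
3. The reals whose factorial digits lie in such a narrow slalom can be translated into $C$.

Elekes and Tóth [ET] and Abért [A] extended the result to locally compact groups, again using slaloms. Máthé [M] proved (a) for a different compact set, of Hausdorff dimension zero. Cieślak [Ci] recently refined the bound in the Cantor group in terms of slalom numbers. Fremlin's note [F] contains another proof of (b).

### What is new

The new contribution is a proof of (a), for the same set $C$ and the same cardinal, that neither quotes nor reproves the two slalom theorems.

The idea is as follows. For a given real, two of the $n$ possible $n$th digits of a translation are bad. A random translation just fails to avoid them eventually, because $\sum 2/n$ diverges. However, the event "the $n$th digit is bad *and the next digit is $0$*" has summable probability. This lets us read good digits off a suitable set of positive measure: any digit followed by a $0$ will do. The places where no such digit is available form a set $Z$ with $\sum_{n\in Z}1/n<\infty$, and on $Z$ a random choice does work.

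We therefore need no auxiliary family of independent sets, no bound on the number of possible digits, and no regrouping of coordinates to reduce a width.

Two ingredients are borrowed. That it suffices to avoid two digits in each place is the idea of [ES]; working modulo $\mathbb Q$ with the floor function removes their carry computation and their treatment of endpoints and initial digits. Applying Baire's theorem to a compact set all of whose portions have positive measure is a standard device, also used in proving Bartoszyński's theorem [BJ, Section 2.3]. The proof of (b) is a shortened form of the argument in [ES].

## 2. Bad digits

Let $\Omega=\prod_{n\ge2}\{0,\dots,n-1\}$, with the product topology and the uniform product measure $\mu$. For $t\in\Omega$ put
$$\sigma(t)=\sum_{n\ge2}\frac{t_n}{n!}.$$
The map $\sigma:\Omega\to[0,1]$ is continuous, and apart from countable sets it is an isomorphism of $\mu$ with Lebesgue measure. Hence $C$ is compact and has measure $\prod_{n\geq 2}(1-1/n)=0$. It also follows that $\Omega$ has a cofinal family of $\operatorname{cof}(\mathcal N)$ nullsets.

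For $x\in\mathbb R$ and $n\ge2$, the two *bad digits* are the elements of
$$
B_n(x)=\big\{\lfloor n!\,x\rfloor \bmod n,\ \ (\lfloor n!\,x\rfloor+1)\bmod n\big\}.
$$

**Lemma.** *If $t\in\Omega$ and $t_n\notin B_n(x)$ for all large $n$, then $x\in C+\sigma(t)+\mathbb Q$.*

*Proof.* Write $w=x-\sigma(t)$ in its usual factorial expansion
$$
w=\lfloor w\rfloor+\sum_{n\ge2}\frac{d_n}{n!},\qquad d_n=\lfloor n!\,w\rfloor\bmod n .
$$
Since $\sum_{j>n}(j-1)/j!=1/n!$, we have $n!\,\sigma(t)\in n\mathbb Z+t_n+[0,1]$. So $d_n$ is congruent modulo $n$ to $\lfloor n!\,x\rfloor-t_n$ or to $\lfloor n!\,x\rfloor-t_n-1$. If $t_n\notin B_n(x)$, neither number is congruent to $-1$. Thus $d_n\le n-2$ for all large $n$. Subtracting from $w$ its integer part and the finitely many exceptional terms, all rational, leaves an element of $C$. ∎

## 3. Proof of (a)

Let $\kappa=\operatorname{cof}(\mathcal N)$, and let $\mathcal F$ be a cofinal family of $\kappa$ nullsets in $\Omega$. A *portion* of a set is a nonempty intersection of that set with a basic open cylinder.

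For each $N\in\mathcal F$ choose a nonempty compact set $K_N\subset\Omega\setminus N$ all of whose portions have positive measure. (Take a compact set of positive measure disjoint from $N$, and delete the countably many cylinders that meet it in a nullset.) Let $\mathcal L$ be the family of all portions of the sets $K_N$. Form $Y$ by choosing one point from each $K_N$. Then $|\mathcal L|,|Y|\le\kappa$. The set $Y$ is not null, since no member of $\mathcal F$ contains it.

**The translations.** For $L\in\mathcal L$ put
$$
Z_L=\{n\ge2:\ \text{no } u\in L\text{ has }u_{n+1}=0\}.
$$
The coordinates are independent, so $0<\mu(L)\le\prod_{n\in Z_L}\big(1-\frac1{n+1}\big)$. Therefore
$$
\sum_{n\in Z_L}\frac1n<\infty. \tag{1}
$$
For $L\in\mathcal L$ and $y\in Y$ define $t=t(L,y)\in\Omega$ by
$$
t_n=\begin{cases}
\min\{u_n:\ u\in L,\ u_{n+1}=0\} & \text{if } n\notin Z_L,\\[2pt]
y_n & \text{if } n\in Z_L.
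\end{cases}
$$
We claim that the at most $\kappa$ translates
$$
C+\sigma(t(L,y))+q\qquad(L\in\mathcal L,\ y\in Y,\ q\in\mathbb Q)
$$
cover $\mathbb R$. Fix $x\in\mathbb R$. By the Lemma, it suffices to find $L$ and $y$ such that $t_n\notin B_n(x)$ for all large $n$.

**Choice of $L$.** The open sets
$$
U_n=\{u\in\Omega:\ u_n\in B_n(x)\text{ and }u_{n+1}=0\}
$$
have measure $\frac{2}{n(n+1)}$. By Borel–Cantelli, the set of points lying in infinitely many $U_n$ is null, so it is contained in some $N\in\mathcal F$. Hence the closed sets $K_N\setminus\bigcup_{n\ge m}U_n$, for $m\ge2$, cover $K_N$. By Baire's theorem one of them contains a portion $L$ of $K_N$.

Thus for all large $n$, every $u\in L$ with $u_{n+1}=0$ has $u_n\notin B_n(x)$. So $t_n\notin B_n(x)$ for all large $n\notin Z_L$, whatever $y$ is.

**Choice of $y$.** The event $y_n\in B_n(x)$ has probability $2/n$. By (1) and Borel–Cantelli, almost every $y\in\Omega$ satisfies $y_n\notin B_n(x)$ for all large $n\in Z_L$. Since $Y$ is not null, it contains such a $y$. Then $t_n\notin B_n(x)$ for all large $n\in Z_L$ as well. ∎

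## 4. Proof of (b)

For each binary word $s$ of length $k\geq 0$, choose a closed interval $I_s$ of length less than $1/(4^k)!$ whose interior meets $P$. Since $P$ has no isolated points, we can do this recursively so that $I_{s0}$ and $I_{s1}$ are disjoint subintervals of $I_s$. Then
$$Q=\bigcap_k\ \bigcup_{|s|=k}I_s$$
is uncountable, and $Q\subset P$ because $P$ is closed.

Given $n\ge36$, take $k$ with $4^{k-1}<n\le4^k$. On each $I_s$ with $|s|=k$, the function $\lfloor n!\,x\rfloor$ takes one value or two consecutive values. Hence
$$
\Big|\bigcup_{x\in Q}B_n(x)\Big|\le3\cdot2^k<6\sqrt n\le n .
$$
So there is $t\in\Omega$ with $t_n\notin B_n(x)$ for all $n\ge36$ and all $x\in Q$. By the Lemma, the countably many translates $C+\sigma(t)+q$, $q\in\mathbb Q$, cover $Q$. One of them contains uncountably many points of $Q$, and hence of $P$. ∎
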